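\documentclass[11pt]{article}
\usepackage{amssymb}\usepackage{amsmath}
\usepackage{amsthm}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\End}{\mathop{\rm End}\nolimits}
\newcommand{\scp}[2]{\langle #1, #2 \rangle}
\def\ot{\otimes}
\def\CL{{\mathcal L}}
\def\CR{{\mathcal R}}
\def\CS{{\mathcal S}}
\def\CA{{\mathcal A}}
\def\BC{{\mathbb C}}
\theoremstyle{plain}
\newtheorem{defn}{\bfseries Definition}
\newtheorem{thm}{\bfseries Theorem}
\newtheorem{propn}{\bfseries Proposition}
\newtheorem{lem}{\bfseries Lemma}
\newtheorem{cor}{\bfseries Corollary}
\theoremstyle{remark}
\newtheorem{rem}{\sc Remark}
\newtheorem{ex}{\sc Example}
\begin{document}

\begin{center}
{\bf\large\sc
Classification of tensor space representations of \\[1mm]
Temperley--Lieb algebra for $r=2$ and for $Q<2\sqrt3$, $Q\neq n/\sqrt r$
}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
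\vspace*{2mm}

\begin{abstract}
A unitary representation of the Temperley--Lieb algebra $TL_N(Q)$ on
$(\BC^n)^{\ot N}$ is determined by a Hermitian matrix $T$ of some rank~$r$.
Such matrices have been classified for $r=1$. Two further classifications are
given here. First, all solutions of rank two are found, for every $n$ and~$Q$.
Each of them is a sum of a solution of size $3k$ and a solution of size $2m$,
and both are given by explicit formulae. Second, for an arbitrary rank, all
solutions with $Q\neq n/\sqrt r$ are found provided that $Q<2\sqrt3$ or
$r>n^2/12$. They are built from matrices of the XXZ type with a unitary block
and from anticommuting involutions. This yields the complete list of admissible
triples $(n,r,Q)$ in that region and, in particular, of all pairs $(n,r)$ with
$r>n^2/12$ that admit a family with varying~$Q$. The value $Q=n/\sqrt r$ remains
open in general for $r\geq3$.
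\end{abstract}

\section{Introduction}

The Temperley--Lieb algebra $TL_N(Q)$ \cite{TeLi} is generated by elements
${\mathsf T}_1,\ldots,{\mathsf T}_{N-1}$ such that
${\mathsf T}_k^2=Q\,{\mathsf T}_k$,\
${\mathsf T}_k{\mathsf T}_{k\pm1}{\mathsf T}_k={\mathsf T}_k$, and non--adjacent
generators commute. We study its unitary representations on $(\BC^n)^{\ot N}$ in
which every ${\mathsf T}_k$ acts by the same matrix on the factors $k$ and $k+1$.

\begin{defn}
Let $Q>0$ and $H=\BC^n$. A non--zero operator $T$ on $H\ot H$ is called a
solution of size $n$ and rank $r=\mathrm{rank}\,T$ if
\begin{equation}\label{TL}
 T^*=T,\qquad T^2=Q\,T,\qquad T_{12}T_{23}T_{12}=T_{12},\qquad
 T_{23}T_{12}T_{23}=T_{23},
\end{equation}
where $T_{12}=T\ot I$ and $T_{23}=I\ot T$.
\end{defn}

If $Q=2\cosh\eta$, then $R(x)=\sinh(x+\eta)\,I-\sinh(x)\,T$ satisfies the
Yang--Baxter equation. Thus a family of solutions in which $Q$ varies provides a
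family of integrable spin chains.

{\small
\begin{ex}\label{exXXZ}
The XXZ chain comes from the solution of size two which vanishes on
$e_1\ot e_1$ and $e_2\ot e_2$ and acts on the span of $e_1\ot e_2$, $e_2\ot e_1$ as
\begin{equation}\label{xxz}
 \begin{pmatrix} q&\bar\zeta\\ \zeta&q^{-1}\end{pmatrix},
 \qquad q>0,\quad |\zeta|=1,\quad Q=q+q^{-1}.
\end{equation}
\end{ex}
}

Bytsko \cite{By1} began a systematic study of solutions of higher rank. He asked
which values $Q$ can take for given $n$ and $r$, and he singled out the families
with varying $Q$ as the most interesting ones. In \cite{By2}, he classified the
solutions of rank one and constructed several families of rank two. In
\cite{By3}, he proved that $r>n^2/4$ forces $Q^2=n^2/r\in\{1,2,3\}$ and gave
further examples, mainly for $r\leq4$. Solutions with $r=n$ and $Q=\sqrt n$ appear
in \cite{Kul3,WX}. For $Q=2$, Lechner, Pennig, and Wood \cite{LPW} showed that a
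solution exists if and only if $n^2-4r$ is a perfect square. Their work and that
of Lechner \cite{Le} concern unitary constant R--matrices, that is $Q\leq2$, up to
equivalence of the associated braid group representations. For $Q>2$ and
$r\geq2$, the papers just mentioned contain examples and necessary conditions but
no classification.

Our aim is to describe the matrices $T$ themselves. We do this in two cases.
Theorem~\ref{thmSmall} lists all solutions with $Q\neq n/\sqrt r$ for which
$Q<2\sqrt3$ or $r>n^2/12$. The second condition covers two thirds of the interval
$r\leq n^2/4$ left open in \cite{By1,By3}. Theorem~\ref{thmTwo} lists all
solutions of rank two, with no restriction on $n$ or~$Q$. We do not solve the
general problem, and Remark~\ref{remOpen} says what is left.

In Section~2, we collect the tools: a splitting of a solution along the
eigenspaces of its partial traces, and a second pair of Temperley--Lieb
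projections attached to every solution. Section~3 treats the region $Q<2\sqrt3$
or $r>n^2/12$. Section~4 treats rank two. All proofs are placed in the Appendix.

\section{Partial traces and sums of solutions}

\subsection{Unitarity condition}

We write $\bar X$, $X^\top$, $X^*$ for the complex conjugate, the transpose, and
the adjoint of a matrix. Inner products are antilinear in the first argument. A
vector $x\ot y\in H\ot H$ is identified with the matrix $xy^\top$. Then $g\ot h$
acts as $X\mapsto gXh^\top$. The standard basis of $\BC^r$ is $d_1,\ldots,d_r$.

Given vectors $v_1,\ldots,v_r\in H\ot H$ with matrices $X_1,\ldots,X_r$, define
an operator $W$ on $\BC^r\ot H$ by
\begin{equation}\label{W}
 W(d_s\ot x)=\sum_{t=1}^r d_t\ot X_s\bar X_t\,x .
\end{equation}
We will use Theorem~2 of \cite{By1} in the following form.

\begin{lem}\label{lemW}
The solutions of rank $r$ are exactly the operators $T=\sum_{s=1}^r v_sv_s^*$ for
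which $W$ is unitary. In this case $Q=\frac1r\sum_s\|v_s\|^2$.
\end{lem}

We will say that the vectors $v_s$, or the matrices $X_s$, define~$T$. Suppose
that $X'_s$ and $X''_s$ define two solutions of the same rank. Then
$X'_s\oplus X''_s$ also define a solution of that rank, see Proposition~4 in
\cite{By3}. We call it a {\em sum} of the two solutions. It depends on the chosen
matrices $X'_s$ and $X''_s$. Both $n$ and $Q$ are additive under sums.

\subsection{Markov solutions and links}

The partial traces of $T$ are
\begin{equation}\label{rs}
 \rho=\tr_2T=\sum_sX_sX_s^*,\qquad \sigma=\tr_1T=\sum_sX_s^\top\bar X_s .
\end{equation}

\begin{defn}
A solution is called a Markov solution if $\rho$ and $\sigma$ are scalar.
\end{defn}

The other building blocks have two colours.

\begin{defn}
Let $A$ and $B$ be Hilbert spaces of dimensions $a,b\geq1$, and let
$G:A\ot B\to B\ot A$ be a partial isometry of rank $r\geq1$. Set $P=G^*G$,
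$P'=GG^*$, and $\mu=ab/r$. We call $G$ a link of index $\mu$ if
\begin{equation}\label{link}
 \mu\,P_{12}P'_{23}P_{12}=P_{12}\ \ \text{on}\ A\ot B\ot A,\qquad
 \mu\,P'_{12}P_{23}P'_{12}=P'_{12}\ \ \text{on}\ B\ot A\ot B .
\end{equation}
\end{defn}

Given a link and $q>0$, let $H=A\oplus B$. Let $T(G,q)$ be the operator which
vanishes on $A\ot A$ and $B\ot B$ and acts on $(A\ot B)\oplus(B\ot A)$ as
\begin{equation}\label{TGq}
 \sqrt\mu\,\begin{pmatrix} q\,P&G^*\\ G&q^{-1}P'\end{pmatrix}.
\end{equation}

\begin{lem}\label{lemLink}
a) $T(G,q)$ is a solution of size $a+b$ and rank $r$ with
$Q=\sqrt\mu\,(q+q^{-1})$.\\
b) The index of a link belongs to $\{1,2,3\}\cup[4,\infty)$.
\end{lem}

\begin{propn}\label{propSplit}
Let $T$ be a solution of rank $r$.\\[1mm]
a) The operators $\rho$ and $\sigma$ are invertible. They commute with each other
and with all the matrices $X_s\bar X_t$, $X_sX_t^*$, $X_s^\top\bar X_t$. Moreover,
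\begin{equation}\label{rr}
 (\rho\ot\rho)\,v_s=(\sigma\ot\sigma)\,v_s=r\,v_s .
\end{equation}
b) If $T$ is a Markov solution, then $Q=n/\sqrt r$, and $T/Q$ is a link of index
$Q^2$ with $A=B=H$.\\[1mm]
c) Otherwise, $T$ is a sum of one or more solutions $T(G_i,q_i)$ and at most one
Markov solution.
\end{propn}

\begin{rem}
The proof of part a) uses the known fact that a fixed point of a unital trace
preserving completely positive map commutes with its Kraus operators, see, e.g.
\cite{Kr}. Part c) is analogous to the comparison of an arbitrary solution of the
conjugate equations with a standard one in \cite{LR}.
\end{rem}

\subsection{A second pair of projections}

Set $\beta=\rho\sigma/r$. Define operators $p$ on $\BC^r\ot H$ and $p'$ on
$H\ot\BC^r$ by their blocks:
\begin{equation}\label{pp}
 p_{st}=\frac1r\,\sigma\,X_sX_t^*,\qquad
 p'_{st}=\frac1r\,\rho\,X_s^\top\bar X_t .
\end{equation}
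They satisfy a Temperley--Lieb relation in which $Q$ does not appear.

\begin{propn}\label{propRot}
a) The operators $p$ and $p'$ are orthogonal projections. Their blocks commute
with $\rho$ and $\sigma$, and their partial traces over $\BC^r$ are equal
to~$\beta$. On $\BC^r\ot H\ot\BC^r$,
\begin{equation}\label{rot}
 (I\ot p')(p\ot I)(I\ot p')=\frac{\beta}{r}\,(I\ot p'),
\end{equation}
where $\beta$ acts on the middle factor.\\[1mm]
b) Let $H_x=\ker(\beta-x)$. Then $v_s\in\bigoplus_xH_x\ot H_{1/x}$ and
$\dim H_{1/x}=x\dim H_x$.\\[1mm]
c) The spectrum of $\beta$ is contained in $\{1/r\}\cup[2/r,\,r/2]\cup\{r\}$.
\end{propn}

For $r=2$, only the eigenvalues $1/2$, $1$, and $2$ are allowed. This is why the
rank two case can be solved completely.

\section{Solutions with $Q<2\sqrt3$ or $r>n^2/12$}

\subsection{Links of index one and two}

If $\mu=1$, then $P$ and $P'$ are identity operators and (\ref{link}) holds
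trivially. So the links of index one are all the unitary operators
$G:A\ot B\to B\ot A$. In this case (\ref{TGq}) is the matrix (\ref{xxz}) with the
phase $\zeta$ replaced by a unitary block, and we call it a {\em block XXZ
solution}. It has $n=a+b$ and $r=ab$. The solutions with $n=r+1$ given in
\cite{By3} are of this form with $a=1$.

To describe the links of index two, we need the following notion.

\begin{defn}
A polarization of a Hilbert space $B$ is an orthogonal decomposition
$B=\bigoplus_kL_k\ot R_k$ together with a choice, for each $k$, of a traceless
Hermitian unitary $\Gamma_k$ acting on one of the factors $L_k$, $R_k$. It defines
two spaces $\CL(B)$ and $\CR(B)$ of block diagonal operators, whose $k$--th blocks
are arbitrary operators of the following form:
\begin{equation}\label{pol}
\begin{array}{l|l|l}
 & \CL(B) & \CR(B)\\ \hline
 \Gamma_k\ \text{acts on}\ L_k\ \ & x\ot I,\ \ x\Gamma_k=-\Gamma_kx\ \ & \Gamma_k\ot y\\
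 \Gamma_k\ \text{acts on}\ R_k & x\ot\Gamma_k & I\ot y,\ \ y\Gamma_k=-\Gamma_ky
\end{array}
\end{equation}
\end{defn}

Every element of $\CL(B)$ anticommutes with every element of $\CR(B)$.

\begin{propn}\label{propTwo}
a) A partial isometry $G$ is a link of index two if and only if, for some
polarizations of $A$ and $B$,
\begin{equation}\label{gam}
 2P-I\in\CR(A)\ot\CL(B),\qquad 2P'-I\in\CR(B)\ot\CL(A).
\end{equation}
Such links exist if and only if $a$ and $b$ are even.\\[1mm]
b) The only Markov solution of size $n$ with $Q=1$ is $T=I$. The Markov solutions
with $Q=\sqrt2$ are the operators $T=(I+\gamma)/\sqrt2$, where $\gamma$ is a
Hermitian unitary in $\CR(H)\ot\CL(H)$ for some polarization of~$H$. They exist
for every even~$n$.
\end{propn}

The proof is a graded version of the support algebra argument used for quantum
cellular automata in \cite{SW}.

\subsection{Classification}

\begin{thm}\label{thmSmall}
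Let $T$ be a solution such that $Q<2\sqrt3$ or $r>n^2/12$. Suppose that $T$ is not
a Markov solution, which is the case, in particular, if $Q\neq n/\sqrt r$. Then
$T$ is one of the following:\\[1mm]
i) a block XXZ solution;\\[1mm]
ii) a sum of a block XXZ solution and one of the solutions in
Proposition~\ref{propTwo}b;\\[1mm]
iii) $T(G,q)$, where $G$ is one of the links in Proposition~\ref{propTwo}a.\\[1mm]
Conversely, every operator in this list is a solution.
\end{thm}

In particular, for every $Q<2\sqrt3$ with irrational $Q^2$, the list contains all
solutions of all sizes and ranks.

\begin{cor}\label{corList}
Let $Q\neq n/\sqrt r$, and let $Q<2\sqrt3$ or $r>n^2/12$. A solution with the
parameters $(n,r,Q)$ exists if and only if, for some integers $a,b\geq1$ and
$n_0\geq0$, either
\begin{equation}\label{listA}
 n=a+b+n_0,\qquad r=ab,\qquad n_0^2\in\{0,\,r,\,2r\},\qquad
 Q\geq2+\frac{n_0}{\sqrt r}\,,
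\end{equation}
or
\begin{equation}\label{listB}
 n=2(a+b),\qquad r=2ab,\qquad Q\geq2\sqrt2 .
\end{equation}
Hence, for $r>n^2/12$, a family of solutions with varying $Q$ exists if and only if
$n$ and $r$ have the form (\ref{listA}) or (\ref{listB}).
\end{cor}

Thus families with varying $Q$ are rare. The interval $n^2/12<r\leq n^2/4$ contains
about $n^2/6$ integers, and fewer than $3n$ of them have the form (\ref{listA}) or
(\ref{listB}).

{\small
\begin{ex}
For $n=7$, the corollary covers $r\geq5$. Families with varying $Q$ exist only for
$r=6,10,12$. For $r=5,7,8,9,11$, the only possible value is $Q=7/\sqrt r$.
\end{ex}

\begin{ex}\label{ex53}
Theorem~2 of \cite{By3} gives families with varying $Q$ for $r=2,3,4$ and all
$n>r$ except for $n=5$, $r=3$. Corollary~\ref{corList} shows that this exception
is unavoidable: the only possible value there is $Q=5/\sqrt3$. For $n=6$, $r=4$,
the family in \cite{By3} covers $Q\geq3$, while the exact range is $Q\geq2\sqrt2$.
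\end{ex}
}

\section{Representations of rank two}

\subsection{Two constructions}

\noindent{\bf Type I.} Let $H=A\oplus B_1\oplus\ldots\oplus B_k$, where $\dim A=k$
and $\dim B_j=2$, so that $n=3k$. Choose
\begin{itemize}
\item two orthonormal bases $\{f_{j1},f_{j2}\}$ and $\{f'_{j1},f'_{j2}\}$ of each $B_j$;
\item numbers $q_1,\ldots,q_k>0$;
\item two orthonormal bases $\{e_j\}$ and $\{e'_j\}$ of $A$ such that
$\scp{e_l}{e'_j}=0$ whenever $q_l\neq q_j$.
\end{itemize}
For $s=1,2$, set
\begin{equation}\label{typeI}
 v_s=\sum_{j=1}^k\Bigl(q_j^{1/2}\,e_j\ot f'_{js}+q_j^{-1/2}\,f_{js}\ot e'_j\Bigr),
 \qquad Q=\sum_{j=1}^k\bigl(q_j+q_j^{-1}\bigr).
\end{equation}

\noindent{\bf Type II.} Let $H$ be an orthogonal sum of $m$ planes, so that $n=2m$.
The indices $i,l$ take $2m$ values, two of which are assigned to each plane. Choose
\begin{itemize}
\item in each plane, two orthonormal bases $\{c_i\}$ and $\{c'_l\}$ which are
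mutually unbiased, that is $|\scp{c_i}{c'_l}|^2=1/2$;
\item for each plane, two orthonormal bases $\{\xi_i\}$ and $\{\eta_l\}$ of $\BC^2$;
\item numbers $q_i>0$ which are equal for the two indices of each plane;
\item a unitary $2m\times2m$ matrix $M$ such that $M_{il}=0$ unless
$\xi_i=\eta_l$ and $q_iq_l=1$.
\end{itemize}
Denoting by $\xi_i(s)$, $s=1,2$, the components of $\xi_i$, set
\begin{equation}\label{typeII}
 v_s=2^{1/4}\sum_{i,l=1}^{2m}q_i^{1/2}\,M_{il}\,\xi_i(s)\ c_i\ot c'_l ,
 \qquad Q=\frac1{\sqrt2}\sum_{i=1}^{2m}q_i .
\end{equation}

\subsection{Classification}

\begin{thm}\label{thmTwo}
Formulae (\ref{typeI}) and (\ref{typeII}) define solutions of rank two with the
stated values of~$Q$. Every solution of rank two is a sum of a solution of type~I
and a solution of type~II, one of which may be absent. The numbers $k$ and $m$ are
determined by $T$: the eigenvalues $2$, $1/2$, $1$ of $\beta$ have multiplicities
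$k$, $2k$, $2m$, respectively.
\end{thm}

{\small
\begin{ex}
The first pair of $U_q(su_2)$ vectors in Theorem~6b of \cite{By1} defines a
solution of type~I with $k=1$ and $q_1=q^2$. In the standard basis
$\varepsilon_1,\varepsilon_2,\varepsilon_3$, we have $e_1=e'_1=\varepsilon_2$,\
$(f_{11},f_{12})=(\varepsilon_1,-\varepsilon_3)$, and
$(f'_{11},f'_{12})=(\varepsilon_1,\varepsilon_3)$.
\end{ex}
}

\begin{cor}\label{corTwo}
For $r=2$ and $n=2$, the only value of $Q$ is $\sqrt2$. For $r=2$ and $n\geq3$, a
solution exists if and only if
\begin{equation}\label{Qtwo}
 Q\geq\frac23\,(n-2m)+m\sqrt2,\qquad\text{where}\quad
 m\in\{0,1,2\},\quad n+m\equiv0\!\!\pmod3 .
\end{equation}
\end{cor}

The existence part of Corollary~\ref{corTwo} is Theorem~2a of \cite{By3}. So the
ranges obtained there for $r=2$ are exact.

\begin{rem}\label{remOpen}
Two things are not settled here. The first is the classification of Markov
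solutions with $r\geq3$ and $Q\geq\sqrt3$. For instance, we do not know whether
the value $Q=5/\sqrt3$ in Example~\ref{ex53} is attained. The second is the
classification of links of index $\mu\geq3$ for $r\geq3$. Links of index three
first occur at $Q=2\sqrt3$, which explains the bound in Theorem~\ref{thmSmall}. If
$Q<4$ or $r>n^2/16$, inequality (\ref{main}) below still allows only one link, and
its index is at most three.
\end{rem}

\appendix
\section{Appendix}

Throughout, $v:\BC^r\to H\ot H$ denotes the map $d_s\mapsto v_s$, so that $T=vv^*$.

\begin{proof}[\bf Proof of Lemma~\ref{lemW}]
Up to the order of the factors in its target, $W$ is the map
\begin{equation}\label{Wv}
 (I\ot v^*)(v\ot I):\ \BC^r\ot H\to H\ot\BC^r .
\end{equation}
Let $T$ be a solution of rank $r$. Write $T=vv^*$ with $v$ injective. Then
\[
 T_{12}T_{23}T_{12}=(v\ot I)\,W^*W\,(v^*\ot I)
\]
together with (\ref{TL}) gives $W^*W=I$.

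Conversely, let $W$ be unitary. Then $v$ is injective, so $T=vv^*$ has rank~$r$.
The same formula and its mirror image give the last two relations in (\ref{TL}).
By Proposition~1a of \cite{By1}, these two relations imply that $T^2=QT$ for some
number~$Q$. Hence $v^*v=Q\,I$, which gives the value of~$Q$.
\end{proof}

In terms of blocks, the equalities $WW^*=I$ and $W^*W=I$ read
\begin{align}
\label{U1} &\sum_sX_s\bar X_tX_{t'}^\top X_s^*=\delta_{tt'}\,I,\\
\label{U2} &\sum_tX_t^\top X_s^*X_{s'}\bar X_t=\delta_{ss'}\,I .
\end{align}
The substitution $X_s\to X_s^\top$ exchanges (\ref{U1}) with (\ref{U2}), $\rho$
with $\sigma$, and $p$ with~$p'$.

\begin{proof}[\bf Proof of Lemma~\ref{lemLink}]
a) Write $G=u'u^*$, where $u:\BC^r\to A\ot B$ and $u':\BC^r\to B\ot A$ are
isometries. Then $T(G,q)=vv^*$ with
\begin{equation}\label{vlink}
 v=\mu^{1/4}\bigl(q^{1/2}u+q^{-1/2}u'\bigr).
\end{equation}
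For this $v$, the map (\ref{Wv}) is the direct sum of
\begin{equation}\label{WAB}
\begin{aligned}
 W_A&=\sqrt\mu\,(I\ot u'^*)(u\ot I):\ \BC^r\ot A\to A\ot\BC^r,\\
 W_B&=\sqrt\mu\,(I\ot u^*)(u'\ot I):\ \BC^r\ot B\to B\ot\BC^r .
\end{aligned}
\end{equation}
Relations (\ref{link}) say that $W_A$ and $W_B$ are isometries, that is, unitary.
It remains to apply Lemma~\ref{lemW}.

b) The equalities $W_AW_A^*=I$ and $W_BW_B^*=I$ give
$\mu P'_{23}P_{12}P'_{23}=P'_{23}$ and $\mu P_{23}P'_{12}P_{23}=P_{23}$. Therefore
the non--zero projections $P_{12},P'_{23},P_{34},\ldots$ form an infinite sequence
$E_1,E_2,\ldots$ in the $C^*$--algebra $\End A\ot\End B\ot\End A\ot\cdots$ such
that $\mu E_kE_{k\pm1}E_k=E_k$ and non--adjacent terms commute. By the theorem of
Jones and Wenzl \cite{Jo,We}, such a sequence exists only if $\mu\geq4$ or
$\mu=4\cos^2(\pi/k)$ for an integer $k\geq3$. In the latter case $\mu=ab/r$ is a
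rational algebraic integer, so $\mu\in\{1,2,3\}$. (This last step is taken from
\cite{By1}.)
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{propSplit}]
a) If $\rho x=0$, then $X_s^*x=0$ for all $s$, and (\ref{U1}) gives $x=0$. So
$\rho$ is invertible. Set $K_{st}=X_s\bar X_t$ and
$\Theta(z)=\sum_sX_s\,\bar z\,X_s^*$. Then $\Theta(I)=\rho$ and
$\Theta(\Theta(z))=\sum_{s,t}K_{st}\,z\,K_{st}^*$. Summing the diagonal relations
in (\ref{U1}) and (\ref{U2}), we get
\begin{equation}\label{KK}
 \Theta(\rho)=\sum_{s,t}K_{st}K_{st}^*=r\,I,\qquad \sum_{s,t}K_{st}^*K_{st}=r\,I .
\end{equation}
Hence $\sum_{s,t}K_{st}\,\rho\,K_{st}^*=\Theta(rI)=r\rho$. For the Hilbert--Schmidt
norm, this implies that
\[
 \sum_{s,t}\|\rho K_{st}-K_{st}\rho\|^2=r\tr\rho^2+r\tr\rho^2-2r\tr\rho^2=0 .
\]
Thus $\rho$ commutes with $X_s\bar X_t$, and $\bar\rho$ commutes with
$\bar X_sX_t$. Therefore
\[
 r\,\bar X_s=\bar X_s\,\Theta(\rho)=\sum_t\bar X_sX_t\,\bar\rho\,X_t^*
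 =\bar\rho\,\bar X_s\,\rho .
\]
The complex conjugate of this equality is $\rho X_s\bar\rho=rX_s$. Applying it to
the matrices $X_s^\top$ and transposing, we also get $\sigma X_s\bar\sigma=rX_s$;
in the same way, $\sigma$ is invertible. Since $\bar\rho=\rho^\top$ and
$\bar\sigma=\sigma^\top$, we have proved (\ref{rr}).

Let $z$ be $\rho$ or $\sigma$. We have shown that
\begin{equation}\label{zX}
 z\,Y=r\,Y\,\bar z^{-1},\qquad \bar z^{-1}\,Y'=r^{-1}\,Y'z
\end{equation}
for $Y=X_s$. The first equality holds for $Y=X_s^\top$ by transposition. The second
holds for $Y'=\bar X_t$ and $Y'=X_t^*$ by conjugation of the first. So $z$ commutes
with all the products $YY'$. In particular, $\rho$ commutes with~$\sigma$.

b) If $\rho$ is scalar, then $\rho=\sqrt r\,I$ by (\ref{rr}). Hence
$Qr=\tr\rho=n\sqrt r$. Relations (\ref{link}) for $G=T/Q$ and $\mu=n^2/r=Q^2$
follow from (\ref{TL}).

c) Let $H_{x,y}$ be the subspace on which $\rho=x$ and $\sigma=y$. By (\ref{rr}),
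\begin{equation}\label{supp}
 v_s\in\bigoplus_{x,y}H_{x,y}\ot H_{r/x,\,r/y} .
\end{equation}
If $H_{x,y}\neq0$, then $H_{r/x,\,r/y}\neq0$, because $\rho$ does not vanish on
$H_{x,y}$. So $H$ is the orthogonal sum of $H_{\sqrt r,\sqrt r}$ and of subspaces
$A\oplus B$, where $A=H_{x,y}$, $B=H_{r/x,\,r/y}$, and
$(x,y)\neq(\sqrt r,\sqrt r)$. At least one subspace of the second kind is present,
since $T$ is not a Markov solution. In an orthonormal basis of joint eigenvectors,
the matrices $X_s$ are block diagonal with respect to this decomposition. So is
$W$, and hence every block defines a solution by Lemma~\ref{lemW}. The solution on
$H_{\sqrt r,\sqrt r}$, if present, is a Markov solution.

On $A\oplus B$, we have $v=w+w'$, where $w:\BC^r\to A\ot B$ and
$w':\BC^r\to B\ot A$. The values of $\rho$ and $\sigma$ give
\begin{equation}\label{ptr}
 \tr_2ww^*=x\,I_A,\qquad \tr_2w'w'^*=\frac rx\,I_B,\qquad
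 \tr_1ww^*=\frac ry\,I_B .
\end{equation}
The unitarity of (\ref{Wv}) means that
\[
 (w^*\ot I)(I\ot w'w'^*)(w\ot I)=I_r\ot I_A,\qquad
 (w'^*\ot I)(I\ot ww^*)(w'\ot I)=I_r\ot I_B .
\]
Taking the trace over the last factor and using (\ref{ptr}), we obtain
$w^*w=(ax/r)\,I_r$ and $w'^*w'=(b/x)\,I_r$. The product of these two scalars is
$\mu=ab/r$. Thus $v$ has the form (\ref{vlink}) for some isometries $u,u'$ and some
$q>0$. The maps (\ref{WAB}) are unitary, so $G=u'u^*$ is a link and the block
equals $T(G,q)$.
\end{proof}

We will use the following elementary fact twice.

\begin{lem}\label{lemHalf}
Let $E$ and $F$ be orthogonal projections in a finite dimensional space, both of
normalized trace $\theta>0$, such that $FEF=\theta F$. Then $\theta=1$ or
$\theta\leq1/2$. If $\theta=1/2$, then $2E-I$ and $2F-I$ anticommute. Conversely,
if $2E-I$ and $2F-I$ anticommute for two orthogonal projections, then both have
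normalized trace $1/2$, and $FEF=F/2$, $EFE=E/2$.
\end{lem}

\begin{proof}
If $\theta<1$, the ranges of $E$ and $F$ intersect trivially, so $2\theta\leq1$. If
$\theta=1/2$, then $F(2E-I)F=0$. So the involution $2E-I$ maps the range of $F$
into the kernel of~$F$. These two spaces have equal dimensions, hence it exchanges
them. For the converse, note that anticommuting involutions are traceless and
that each exchanges the eigenspaces of the other.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{propRot}]
a) By Proposition~\ref{propSplit}a, the blocks of $p$ commute with $\rho$ and
$\sigma$. So $p$ is Hermitian and $\sum_sp_{ss}=\beta$. Since
$\sum_kX_k^*X_k=\bar\sigma$ and $X_s\bar\sigma=r\sigma^{-1}X_s$, we have
\[
 \sum_kp_{sk}\,p_{kt}=\frac{\sigma^2}{r^2}\,X_s\,\bar\sigma\,X_t^*=p_{st}.
\]
The statements about $p'$ follow by the substitution $X_s\to X_s^\top$. Consider
the block of the l.h.s.\ of (\ref{rot}) with indices $s,s'$ in the first factor and
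$t,t'$ in the third. It equals
\[
 \sum_kp'_{tk}\,p_{ss'}\,p'_{kt'}
 =\frac{\rho^2\sigma}{r^3}\,X_t^\top
 \Bigl(\sum_k\bar X_kX_sX_{s'}^*X_k^\top\Bigr)\bar X_{t'}
 =\delta_{ss'}\,\frac\beta r\,p'_{tt'},
\]
where we have used the complex conjugate of (\ref{U1}).

b) On $H_{x,y}$ we have $\beta=xy/r$, and on $H_{r/x,\,r/y}$ we have the inverse
value. So the first claim follows from (\ref{supp}). Computing $\tr ww^*$ from
(\ref{ptr}) in two ways, we find $ax=br/y$, that is $b=(xy/r)\,a$. This proves the
second claim, which is trivial for $H_{\sqrt r,\sqrt r}$.

c) Let $x$ be an eigenvalue of $\beta$. On $\BC^r\ot H_x\ot\BC^r$, the projections
$p\ot I$ and $I\ot p'$ have normalized trace $x/r$. By (\ref{rot}) and
Lemma~\ref{lemHalf}, either $x=r$ or $x\leq r/2$. By part b), the same holds
for~$1/x$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{propTwo}]
a) Set $\gamma=2P-I$ and $\gamma'=2P'-I$. By Lemma~\ref{lemHalf}, $G$ is a link of
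index two if and only if $\gamma_{12}$ anticommutes with $\gamma'_{23}$ and
$\gamma'_{12}$ anticommutes with~$\gamma_{23}$. This is the case if (\ref{gam})
holds. We prove the converse for $B$; the space $A$ is treated in the same way.

Let $\CS,\CS'\subset\End B$ be the smallest subspaces such that
$\gamma\in\End A\ot\CS$ and $\gamma'\in\CS'\ot\End A$. They are closed under
taking adjoints. Expanding $\gamma$ and $\gamma'$ in a basis of $\End A$, we see
that every element of $\CS$ anticommutes with every element of~$\CS'$. Let $\CA$ be
the unital $*$--algebra generated by~$\CS$. Conjugation by $\gamma'$ sends
$x\ot I$ to $-x\ot I$ for $x\in\CS$. Hence $\CA$ has an involutive
$*$--automorphism $\alpha$ which equals $-1$ on $\CS$, and
\begin{equation}\label{yx}
 y\,x=\alpha(x)\,y\qquad\text{for}\ \ x\in\CA,\ \ y\in\CS' .
\end{equation}
The automorphism $\alpha$ permutes the minimal central projections of~$\CA$. The
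sum over each orbit commutes with $\CS$ and $\CS'$, so we may consider one orbit at
a time.

Suppose that the orbit has one element. Then the corresponding subspace is
$L\ot R$, the algebra $\CA$ acts as $\End L\ot I$, and $\alpha$ is the conjugation
by a Hermitian unitary $\Gamma$ on~$L$. The elements of $\CS$ act as $x\ot I$ with
$x\Gamma=-\Gamma x$. By (\ref{yx}), the elements of $\CS'$ act as $\Gamma\ot y$.
The restriction of $\gamma$ is invertible and anticommutes with $\Gamma$, so
$\tr\Gamma=0$.

Suppose that the orbit has two elements. Identifying the two simple components of
$\CA$ by means of $\alpha$, we write the subspace as $L\ot R$ with
$R=R_+\oplus R_-$. Here $\CA$ acts by pairs $(x_+,x_-)\in\End L\oplus\End L$, and
$\alpha$ exchanges $x_+$ and~$x_-$. Let $\Gamma=\pm1$ on $R_\pm$. The elements of
$\CS$ act as $x\ot\Gamma$. By (\ref{yx}), the elements of $\CS'$ commute with
$\End L\ot I$ and anticommute with $I\ot\Gamma$. So they act as $I\ot y$ with
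$y\Gamma=-\Gamma y$. The restriction of $\gamma'$ is invertible and anticommutes
with $\Gamma$, so $\tr\Gamma=0$.

We have obtained a polarization of $B$ such that $\CS\subset\CL(B)$ and
$\CS'\subset\CR(B)$. Together with the polarization of $A$, it gives (\ref{gam}).

A polarized space has even dimension, because the $\Gamma_k$ are traceless.
Conversely, let $a$ and $b$ be even, and let $\tau_1,\tau_2,\tau_3$ be the Pauli
matrices. Polarize $A$ and $B$ by a single block with $L=\BC^2$ and
$\Gamma=\tau_3$. Take $\gamma$ and $\gamma'$ of the form
$(\tau_3\ot I)\ot(\tau_1\ot I)$, and let $G$ be any partial isometry with the
initial projection $(I+\gamma)/2$ and the final projection $(I+\gamma')/2$.

b) By Proposition~\ref{propSplit}b, $Q=1$ gives $r=n^2$, so $T=I$. For $Q=\sqrt2$,
apply the above argument with $A=B=H$ and $\gamma=\gamma'=\sqrt2\,T-I$.
Conversely, $T=(I+\gamma)/\sqrt2$ is a solution by Lemma~\ref{lemHalf}. It is a
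Markov solution since all the elements of $\CL(H)$ and $\CR(H)$ are traceless. The
$\gamma$ exhibited above gives an example for every even~$n$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmSmall}]
By Proposition~\ref{propSplit}, $T$ is a sum of solutions $T(G_i,q_i)$, at least
one in number, and of a Markov solution of size $n_0$, where $n_0=0$ if it is
absent. Let $G_i$ have dimensions $a_i,b_i$ and index $\mu_i=a_ib_i/r$. Then
\[
 Q=\sum_i\sqrt{\mu_i}\,\bigl(q_i+q_i^{-1}\bigr)+\frac{n_0}{\sqrt r}\,,\qquad
 \frac n{\sqrt r}=\sum_i\frac{a_i+b_i}{\sqrt r}+\frac{n_0}{\sqrt r}\,.
\]
Since $q_i+q_i^{-1}\geq2$ and $a_i+b_i\geq2\sqrt{a_ib_i}$, we get
\begin{equation}\label{main}
 2\sum_i\sqrt{\mu_i}+\frac{n_0}{\sqrt r}\leq\min\Bigl(Q,\frac n{\sqrt r}\Bigr).
\end{equation}
By hypothesis, the r.h.s.\ is smaller than $2\sqrt3$. By Lemma~\ref{lemLink}b and
Proposition~\ref{propSplit}b, every $\mu_i$ belongs to $\{1,2,3\}\cup[4,\infty)$,
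and so does $n_0^2/r$ if $n_0>0$. Hence there is exactly one link, and its index is
1 or~2.

If the index is 1, then $n_0/\sqrt r<2\sqrt3-2<\sqrt3$, so
$n_0^2/r\in\{0,1,2\}$. This gives the cases i) and ii). If the index is 2, then
$n_0/\sqrt r<2\sqrt3-2\sqrt2<1$, so $n_0=0$. This gives the case iii). The converse
follows from Lemma~\ref{lemLink}a, Proposition~\ref{propTwo}, and the fact that a
sum of solutions is a solution.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{corList}]
The cases i) and ii) of Theorem~\ref{thmSmall} give (\ref{listA}). In the case
iii), the link has even dimensions $2a$ and $2b$, which gives (\ref{listB}).
Conversely, all the required summands exist by Proposition~\ref{propTwo}; note that
$n_0^2=2r$ implies that $n_0$ is even. As $q$ varies, $q+q^{-1}$ takes every value
in $[2,\infty)$. Finally, a family with varying $Q$ contains a member with
$Q\neq n/\sqrt r$.
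\end{proof}

For rank two we need one more auxiliary statement. Without the operator $\kappa$,
it is contained in Section~7 of \cite{DNP}. We include a short proof.

\begin{lem}\label{lemBi}
Let $K_{st}\in\End A$, $s,t=1,2$, commute with a Hermitian operator~$\kappa$.
Suppose that both block matrices $(K_{st})$ and $(K_{ts})$ are unitary. Then
\[
 K_{st}=\sum_j(g_j)_{st}\ e_j\,e_j'^{\,*},
\]
where $g_j\in SU(2)$, and $\{e_j\}$, $\{e'_j\}$ are orthonormal bases of $A$ such
that $e_j$ and $e'_j$ are eigenvectors of $\kappa$ with the same eigenvalue.
\end{lem}

\begin{proof}
Let $\epsilon_0=I$ and $\epsilon_\lambda=i\tau_\lambda$ for $\lambda=1,2,3$. Write
$U=(K_{st})=\sum_{\lambda=0}^3\epsilon_\lambda\ot z_\lambda$. Then
\[
 UU^*=I\ot\sum_\lambda z_\lambda z_\lambda^*
 +\sum_{\lambda<\nu}\epsilon_\lambda\epsilon_\nu^*\ot
 \bigl(z_\lambda z_\nu^*-z_\nu z_\lambda^*\bigr).
\]
Conjugating $(K_{ts})$ by $\tau_2\ot I$, we obtain a unitary which differs from $U$
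by the signs of $z_1,z_2,z_3$. For this unitary, the three terms with $\lambda=0$
in the second sum change sign and the other three do not. In each of these two
groups the matrices $\epsilon_\lambda\epsilon_\nu^*$ are traceless and linearly
independent. Therefore
\[
 \sum_\lambda z_\lambda z_\lambda^*=I,\qquad
 z_\lambda z_\nu^*=z_\nu z_\lambda^* .
\]
In the same way, $U^*U=I$ gives $z_\lambda^*z_\nu=z_\nu^*z_\lambda$. So the product
$z_{\lambda_1}z_{\lambda_2}^*z_{\lambda_3}z_{\lambda_4}^*$ is symmetric in its four
indices. Hence the Hermitian operators $h_{\lambda\nu}=z_\lambda z_\nu^*$ commute
with each other, and $h_{\lambda\nu}^2=h_{\lambda\lambda}h_{\nu\nu}$.

Let $\{e_j\}$ be an orthonormal basis of joint eigenvectors of $\kappa$ and all
the~$h_{\lambda\nu}$. For a fixed $j$, the four vectors $z_\lambda^*e_j$ have a
real Gram matrix of trace one, and any two of them attain equality in the Cauchy
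inequality. So $z_\lambda^*e_j=x_{j\lambda}\,e'_j$, where $e'_j$ is a unit vector
and $x_j$ is a unit vector in~${\mathbb R}^4$. Since
$\scp{z_\lambda^*e_j}{z_\nu^*e_l}=0$ for $j\neq l$, the vectors $e'_j$ are
orthonormal. Since $z_\lambda^*$ commutes with $\kappa$, the vectors $e_j$ and
$e'_j$ have the same eigenvalue. It remains to set
$g_j=\sum_\lambda x_{j\lambda}\epsilon_\lambda$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmTwo}]
{\em Step 1. The formulae define solutions.} For (\ref{typeI}), we have
\[
 X_s\bar X_t=\sum_j\scp{f_{jt}}{f'_{js}}\,e_j\,e_j'^{\,*}
 +\sum_{j,l}\scp{e_l}{e'_j}\,f_{js}\,f_{lt}'^{\,*} .
\]
The factor $(q_l/q_j)^{1/2}$ has been omitted in the second sum, because it equals
one whenever $\scp{e_l}{e'_j}\neq0$. Thus
\[
 W(d_s\ot e'_j)=\sum_t\scp{f_{jt}}{f'_{js}}\,d_t\ot e_j,\qquad
 W(d_s\ot f'_{lt})=\sum_j\scp{e_l}{e'_j}\,d_t\ot f_{js}.
\]
So $W$ maps an orthonormal basis to an orthonormal basis.

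For (\ref{typeII}), introduce the orthonormal bases $\hat c_l=\sum_iM_{il}\,c_i$
and $\check c_i=\sum_lM_{il}\,c'_l$. By the conditions on $M$,
\[
 X_s=2^{1/4}\sum_lq_l^{-1/2}\,\eta_l(s)\ \hat c_l\,c_l'^{\,\top}
 =2^{1/4}\sum_iq_i^{1/2}\,\xi_i(s)\ c_i\,\check c_i^{\,\top}.
\]
Use the first expression for $X_s$ and the second for $\bar X_t$. The product
$\scp{c_i}{c'_l}$ vanishes unless $i$ and $l$ belong to the same plane, and then
$q_i=q_l$. Hence
\[
 X_s\bar X_t=\sqrt2\,\sum_{i,l}\scp{c_i}{c'_l}\ \eta_l(s)\,\overline{\xi_i(t)}\
 \hat c_l\,\check c_i^{\,*} .
\]
For $i$ and $l$ in the same plane, this gives
\[
 W(\bar\eta_l\ot\check c_i)=\sqrt2\,\scp{c_i}{c'_l}\ \bar\xi_i\ot\hat c_l .
\]
The coefficient has modulus one. So $W$ again maps an orthonormal basis to an
orthonormal basis. In both cases Lemma~\ref{lemW} applies and gives the stated
value of~$Q$. From (\ref{rs}) we find that $\beta=2$ on $A$ and $\beta=1/2$ on
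$B_j$ for type~I, and that $\beta=I$ for type~II.

\vspace*{1mm}
{\em Step 2. Splitting.} Let $T$ be a solution of rank two. By
Proposition~\ref{propRot}, $H=H_2\oplus H_{1/2}\oplus H_1$, and $T$ is a sum of a
solution on $H_2\oplus H_{1/2}$ and a solution on~$H_1$. We consider them
separately.

\vspace*{1mm}
{\em Step 3. The solution on $H_2\oplus H_{1/2}$.} Set $A=H_2$ and $B=H_{1/2}$.
Then $\dim B=2\dim A$. In a basis adapted to $A\oplus B$,
\[
 X_s=\begin{pmatrix}0&Y_s\\ Z_s&0\end{pmatrix}.
\]
Let $\kappa$ be the positive square root of the restriction of $\rho/2$ to~$A$. The
partial traces of $p$ and $p'$ are equal to 2 on $A$, so these projections act as
the identity on $\BC^2\ot A$ and $A\ot\BC^2$. Since $\rho\sigma=4$ on $A$, this
means that
\[
 Y_sY_t^*=\delta_{st}\,\kappa^2,\qquad Z_s^\top\bar Z_t=\delta_{st}\,\kappa^{-2}.
\]
Set $\tilde Y_s=\kappa^{-1}Y_s$ and $\tilde Z_s=Z_s\bar\kappa$. Then
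$\tilde Y_s\tilde Y_t^*=\tilde Z_s^*\tilde Z_t=\delta_{st}I$. So the column of
blocks $\tilde Y_1,\tilde Y_2$ and the row of blocks $\tilde Z_1,\tilde Z_2$ are
unitary square matrices.

The operators $K_{st}=Y_s\bar Z_t$ are the restrictions of $X_s\bar X_t$ to $A$, so
they commute with~$\kappa$. Hence
$K_{st}=\kappa^{-1}K_{st}\kappa=\tilde Y_s\,\overline{\tilde Z_t}$, and the block
matrix $(K_{st})$ is a product of two unitary matrices. The block matrix $(K_{ts})$
is the restriction of $W$ to $\BC^2\ot A$, so it is unitary too. Apply
Lemma~\ref{lemBi}, and denote by $q_j^{1/2}$ the eigenvalue of $\kappa$ on $e_j$
and~$e'_j$. Then $\scp{e_l}{e'_j}=0$ if $q_l\neq q_j$. Define
\[
 f_{jt}=\tilde Z_t\,\bar e'_j,\qquad f'_{js}=\sum_t(g_j)_{st}\,f_{jt}.
\]
The vectors $f_{jt}$ form an orthonormal basis of $B$, and $f'_{j1},f'_{j2}$ form
an orthonormal basis of the plane $B_j$ spanned by $f_{j1},f_{j2}$. We have
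$\tilde Z_s=\sum_jf_{js}\,e_j'^{\,\top}$. Also,
$\tilde Y_s\bar f_{jt}=K_{st}e'_j=(g_j)_{st}\,e_j$, whence
$\tilde Y_s=\sum_je_j\,f_{js}'^{\,\top}$. Restoring the factors $\kappa$, we arrive
at (\ref{typeI}).

\vspace*{1mm}
{\em Step 4. The solution on $H_1$.} Now we may assume that $\beta=I$. The partial
traces of $p$ and $p'$ are equal to $I$, so
\[
 2p-I=\sum_{\lambda=1}^3\tau_\lambda\ot y_\lambda,\qquad
 2p'-I=\sum_{\lambda=1}^3y'_\lambda\ot\tau_\lambda ,
\]
where $y_\lambda$ and $y'_\lambda$ are Hermitian and commute with~$\rho$. The
equality $(2p-I)^2=I$ says that the $y_\lambda$ commute with each other and that
$\sum_\lambda y_\lambda^2=I$. The same holds for the~$y'_\lambda$. By (\ref{rot})
and Lemma~\ref{lemHalf},
\[
 y_\lambda\,y'_\nu=-y'_\nu\,y_\lambda\qquad\text{for all}\ \ \lambda,\nu .
\]
Therefore the Hermitian operators $\rho$, $y_\lambda y_\nu$, $y'_\lambda y'_\nu$
commute with all the $y$'s, all the $y'$'s, and each other.

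Consider one of their joint eigenspaces. On it, the joint eigenvalues of
$(y_1,y_2,y_3)$ are unit vectors in ${\mathbb R}^3$ which coincide up to a sign. So
$y_\lambda=x_\lambda\Gamma$ and, similarly, $y'_\lambda=x'_\lambda\Gamma'$, where
$x,x'$ are real unit vectors and $\Gamma,\Gamma'$ are anticommuting Hermitian
unitaries. Let $c$ run over an orthonormal basis of $\ker(\Gamma-I)$. The planes
spanned by $c$ and $\Gamma'c$ are mutually orthogonal, are invariant under $\Gamma$
and $\Gamma'$, and span the eigenspace. In each of them, the eigenbases $\{c_i\}$
of $\Gamma$ and $\{c'_l\}$ of $\Gamma'$ are mutually unbiased. Let $\{\xi_i\}$ and
$\{\eta_l\}$ be the eigenbases of $\sum_\lambda x_\lambda\tau_\lambda$ and
$\sum_\lambda x'_\lambda\tau_\lambda$, labelled by the same eigenvalues as $c_i$
and~$c'_l$. Collecting all the planes, we get
\[
 p=\sum_i\xi_i\xi_i^*\ot c_ic_i^*,\qquad
 p'=\sum_lc'_l\,c_l'^{\,*}\ot\eta_l\eta_l^* .
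\]
Choose the phases of the vectors $\xi_i$ and $\eta_l$ so that proportional vectors
are equal. On the plane containing $c_i$, write $\rho=\sqrt2\,q_i$; then
$\sigma=\sqrt2/q_i$ there.

Let $\Psi=\sum_sd_s\ot v_s\in\BC^2\ot H\ot H$. The partial trace of $\Psi\Psi^*$
over the third factor has the blocks $X_sX_t^*=\rho\,p_{st}$. Its partial trace
over the second factor has the blocks $X_s^\top\bar X_t=\sigma\,p'_{st}$. So $\Psi$
has two Schmidt decompositions,
\[
 \Psi=2^{1/4}\sum_iq_i^{1/2}\,\xi_i\ot c_i\ot z_i
 =2^{1/4}\sum_lq_l^{-1/2}\,\eta_l\ot z'_l\ot c'_l ,
\]
where $\{z_i\}$ and $\{z'_l\}$ are orthonormal bases of~$H$. The matrix
$M_{il}=\scp{c'_l}{z_i}$ is unitary, and the first decomposition is
(\ref{typeII}). Suppose that $M_{il}\neq0$. Comparing the coefficients of
$c_i\ot c'_l$ in the two decompositions, we see that $\xi_i$ is proportional to
$\eta_l$, and hence equal to it. Finally, (\ref{rr}) gives $q_iq_l=1$. Thus the
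solution is of type~II.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{corTwo}]
For type~I with $k\geq1$, the values of $Q$ fill $[2k,\infty)$, since the $q_j$ are
arbitrary if $e'_j=e_j$. For type~II, the unitarity of $M$ implies that every
number $q$ occurs among the $q_i$ as often as~$q^{-1}$. Hence $Q\geq m\sqrt2$, and
$Q=\sqrt2$ if $m=1$. If $m\geq2$, every $Q\geq m\sqrt2$ occurs. Indeed, assign $q$
and $q^{-1}$ to two of the planes and 1 to the others, take the standard basis of
$\BC^2$ for $\{\xi_i\}$ and $\{\eta_l\}$ in each plane, and let $M$ be the
permutation matrix which exchanges the indices of those two planes.

So, for $n=3k+2m\geq3$, the solutions with given $k$ and $m$ fill the range
$[2k+m\sqrt2,\infty)$. Replacing $(k,m)$ by $(k-2,m+3)$ increases the left endpoint
by $3\sqrt2-4>0$. Therefore the largest range corresponds to the smallest $m$,
which is given in (\ref{Qtwo}).
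\end{proof}

\end{document}
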